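\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Singular integrals of separated measures]{A short proof of the strong and weak type estimates for singular integrals of separated measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chousionis and Tolsa showed that a singular integral which is $L^2$ bounded on an Ahlfors-David regular boundary in $\R^d$ satisfies strong $(p,p)$ and weak $(1,1)$ estimates between any two measures with $(d-1)$-growth lying on opposite sides of it. We give a short proof based on one explicit decomposition and interpolation. The theorem of David on which the original proof depends is obtained along the way.
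\end{abstract}
\maketitle

\section{Introduction}

Let $n>0$. By a measure with \emph{$n$-growth} we mean a Radon measure $\mu$ on $\R^d$ that gives mass at most $c\,r^n$ to every ball of radius $r$. A nonzero measure $\sigma$ with $n$-growth is \emph{$n$-AD regular} if, in addition,
$$\sigma(B(z,r))\geq c^{-1}r^n\qquad\text{whenever } z\in\supp\sigma,\ 0<r\leq\diam(\supp\sigma).$$
A set $\Gamma$ is called $n$-AD regular when $\HH^n\lfloor_\Gamma$ is an $n$-AD regular measure with support $\Gamma$. We write $M(Y)$ for the complex measures concentrated on $Y\subset\R^d$, and $\|\omega\|$ for the total variation of $\omega$.

An \emph{$n$-dimensional Calder\'on-Zygmund kernel} is a complex function $k(x,y)$, defined for $x\neq y$, such that $|k(x,y)|\leq c\,|x-y|^{-n}$ and, for some $0<\eta\leq1$,
$$|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\leq \frac{c\,|x-x'|^\eta}{|x-y|^{n+\eta}}
\quad\text{when } |x-x'|\leq \frac{|x-y|}2.$$
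It gives rise to the truncated operators
$$T^k_\ve\omega(x)=\int_{|x-y|>\ve}k(x,y)\,d\omega(y),\qquad \ve>0.$$
Boundedness of $T^k_\nu:L^p(\nu)\to L^p(\mu)$ and of $T^k:M(Y)\to L^{1,\infty}(\mu)$ mean, respectively, that
$$\|T^k_\ve(f\nu)\|_{L^p(\mu)}\leq C\|f\|_{L^p(\nu)}
\qquad\text{and}\qquad
\mu\{|T^k_\ve\omega|>\lambda\}\leq \frac{C\|\omega\|}{\lambda}$$
for all $f\in L^p(\nu)$, $\omega\in M(Y)$ and $\lambda>0$, with $C$ independent of $\ve$.

The purpose of this note is to give a short proof of the main theorem of Chousionis and Tolsa \cite{CT}.

\begin{theorem}\label{main}
Let $U\subset\R^d$ be a domain whose boundary $\Gamma$ is $(d-1)$-AD regular, and put $\sigma=\HH^{d-1}\lfloor_\Gamma$. Suppose that $k$ is a $(d-1)$-dimensional Calder\'on-Zygmund kernel for which $T^k_\sigma$ is bounded on $L^2(\sigma)$. If $\mu$ and $\nu$ have $(d-1)$-growth and $\mu(\R^d\setminus\bar U)=\nu(U)=0$, then the following operators are bounded:
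\begin{itemize}
\item[(i)] $T^k_\nu:L^p(\nu)\to L^p(\mu)$ and $T^k_\mu:L^p(\mu)\to L^p(\nu)$, for $1<p<\infty$;
\item[(ii)] $T^k:M(\R^d\setminus U)\to L^{1,\infty}(\mu)$ and $T^k:M(\bar U)\to L^{1,\infty}(\nu)$, and hence also $T^k_\nu:L^1(\nu)\to L^{1,\infty}(\mu)$ and $T^k_\mu:L^1(\mu)\to L^{1,\infty}(\nu)$.
\end{itemize}
\end{theorem}

We take $d\geq2$, since for $d=1$ the kernel is bounded, the measures are finite, and there is nothing to prove.

When one of the two measures is $\sigma$, part (i) is a theorem of David \cite{D1,D2}. Chousionis and Mattila \cite{CM} combined that theorem with a non-tangential maximal function to prove (i) for Lipschitz graphs and a smaller class of kernels. The proof in \cite{CT} also starts from David's theorem. It constructs a Calder\'on-Zygmund decomposition for each exponent $p$, using Besicovitch's covering theorem, differentiation along doubling balls, an inductive choice of correcting functions and a weak-$*$ limit. The weak $(1,1)$ and weak $(p,p)$ estimates are then proved separately.

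The proof below needs none of these constructions, and it quotes no result about singular integrals. Its only external tools are the $5r$-covering theorem and the Marcinkiewicz interpolation theorem. There are three steps.
\begin{itemize}
\item[(1)] We replace each point mass of $\omega$ by the normalized restriction of $\sigma$ to a ball. The resulting function need not be bounded by the level of the decomposition, but it has the right $L^2$ norm, and this is enough. It gives (ii) with constant $CA$, where $A\geq1$ is any bound for the operator from $L^2(\sigma)$ to $L^2(\mu)$.
\item[(2)] Weak $(1,1)$ bounds $a$ and $b$ for an operator and its transpose imply the $L^p$ bound $C_p\,a^{1/p}b^{1/p'}$. So (i) is a formal consequence of (ii).
\item[(3)] Applied to the pair $\mu,\sigma$, the first two steps show that the best $A$ satisfies $A\leq CA^{1/2}$. This takes the place of David's theorem.
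\end{itemize}

The domain enters through only one property. Let us say that $X,Y\subset\R^d$ are \emph{separated by} $\Gamma$ if
\begin{equation}\label{sep}
\max\bigl(\dist(x,\Gamma),\dist(y,\Gamma)\bigr)\leq|x-y|\qquad\text{for all } x\in X,\ y\in Y.
\end{equation}
This relation is symmetric. It holds for $\bar U$ and $\R^d\setminus U$ with $\Gamma=\partial U$, because a segment joining these two sets meets $\partial U$. Theorem \ref{main} therefore follows by applying the next result to this pair of sets, once in each order.

\begin{theorem}\label{general}
Let $\sigma$ be an $n$-AD regular measure with support $\Gamma$, and let $k$ be an $n$-dimensional Calder\'on-Zygmund kernel for which $T^k_\sigma$ is bounded on $L^2(\sigma)$. Let $X,Y$ be separated by $\Gamma$, and let $\mu,\nu$ be measures with $n$-growth concentrated on $X$ and $Y$, respectively. Then
\begin{itemize}
\item[(i)] $T^k_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for $1<p<\infty$;
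\item[(ii)] $T^k:M(Y)\to L^{1,\infty}(\mu)$ is bounded.
\end{itemize}
\end{theorem}

The sets $\R^d$ and $\Gamma$ are also separated by $\Gamma$. Thus Theorem \ref{general} contains David's theorem, in the form stated in \cite[Theorem 1.2]{CT}, and its endpoint version \cite[Theorem 1.3]{CT}.

Several ideas in the proof come from earlier work. Moving the mass of $\omega$ onto $\Gamma$ is the strategy of \cite{CT}, and our estimate of the bad part follows \cite{CT} and \cite{T}. Comparing individual point masses with pieces of the reference measure goes back to Nazarov, Treil and Volberg \cite{NTV}; see also \cite{S}. There the pieces are made disjoint by induction, whereas here they are explicit and overlap freely. Our radii are those of a Whitney decomposition, and we control the overlap by expanding a square, a familiar device for Carleson measures. Step (2) is the linear case of the interpolation argument with major subsets of Muscalu, Tao and Thiele \cite[Section 3]{MTT}. We include its proof.

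Step (1) occupies Sections \ref{sec:cz} and \ref{sec:weak}, and steps (2) and (3) are carried out in Sections \ref{sec:strong} and \ref{sec:end}.

From now on $\sigma$, $\Gamma$ and $k$ are as in Theorem \ref{general}, and $D=\diam\Gamma\in(0,\infty]$. We fix $\ve>0$ and write
$$K(x,y)=k(x,y)\,\chi_{\{|x-y|>\ve\}},\qquad T\omega(x)=\int K(x,y)\,d\omega(y).$$
Note that $K$ is bounded. The operator with kernel $K(y,x)$ is denoted by $T^t$. By duality it has the same norm on $L^2(\sigma)$ as $T$, so everything we prove for $T$ also holds for $T^t$. Balls are closed, and all sets and functions are Borel. We write $s\lesssim t$ for $s\leq Ct$, where $C$ depends only on $n$, on the growth, regularity and kernel constants, and on the norm of $T^k_\sigma$ on $L^2(\sigma)$. In particular, $C$ never depends on $\ve$.

\section{A continuous Calder\'on-Zygmund decomposition}\label{sec:cz}

Let $X,Y$ be separated by $\Gamma$, let $\omega\in M(Y)$ be positive, and suppose that
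\begin{equation}\label{defG}
G=\{x\in X:\ \omega(B(x,r))\leq r^n\ \text{ for all } r>0\}
\end{equation}
is not empty. For $y\in Y$ set
$$r_y=\max\bigl(\ve,\dist(y,G)\bigr),\qquad B_y=B(y,2r_y),$$
and let $Y_0=\{y\in Y: r_y\leq D\}$. If $\Gamma$ is unbounded, then $Y_0=Y$.

By \eqref{sep} we have $\dist(y,\Gamma)\leq\dist(y,G)\leq r_y$. So $B_y$ contains a ball of radius $r_y$ centered on $\Gamma$, and
\begin{equation}\label{lower}
\sigma(B_y)\gtrsim r_y^n\qquad\text{for } y\in Y_0.
\end{equation}
We may therefore define
$$\vphi_y=\frac{\chi_{B_y}}{\sigma(B_y)}\quad(y\in Y_0),\qquad\qquad g=\int_{Y_0}\vphi_y\,d\omega(y).$$
Since $r_y$ is continuous in $y$, the function $\vphi_y(z)$ is jointly Borel. The decomposition is
\begin{equation}\label{dec}
\omega=g\,\sigma+\int_{Y_0}(\delta_y-\vphi_y\,\sigma)\,d\omega(y)+\omega\lfloor_{Y\setminus Y_0}.
\end{equation}

\begin{lemma}\label{good}
We have $\int g^2\,d\sigma\lesssim\|\omega\|$.
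\end{lemma}

\begin{proof}
Let $y\in Y_0$ and choose $x\in G\cap B_y$. Then $2B_y\subset B(x,6r_y)$, so \eqref{defG} and \eqref{lower} give $\omega(2B_y)\leq(6r_y)^n\lesssim\sigma(B_y)$. Moreover, if $r_{y'}\leq r_y$ and $B_{y'}$ meets $B_y$, then $y'\in2B_y$. Expanding the square and using the symmetry in $y$ and $y'$, we get
\begin{align*}
\int g^2\,d\sigma
&\leq2\int_{Y_0}\int_{\{y'\in Y_0:\,r_{y'}\leq r_y\}}\frac{\sigma(B_y\cap B_{y'})}{\sigma(B_y)\,\sigma(B_{y'})}\,d\omega(y')\,d\omega(y)\\
&\leq2\int_{Y_0}\frac{\omega(2B_y)}{\sigma(B_y)}\,d\omega(y)\lesssim\|\omega\|.\qedhere
\end{align*}
\end{proof}

\section{Weak $(1,1)$ boundedness}\label{sec:weak}

If $\mu$ has $n$-growth, then summing over dyadic annuli gives
\begin{equation}\label{tail}
\int_{|x-y|>r}\frac{d\mu(x)}{|x-y|^{n+s}}\leq \frac{C_s}{r^{s}}\qquad\text{for } y\in\R^d,\ r,s>0.
\end{equation}
In the next theorem it is important that the implicit constant does not depend on $A$.

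\begin{theorem}\label{weak}
Let $X,Y$ be separated by $\Gamma$, and let $\mu$ be a measure with $n$-growth concentrated on $X$. Suppose that, for some $A\geq1$,
\begin{equation}\label{A}
\|T(f\sigma)\|_{L^2(\mu)}\leq A\,\|f\|_{L^2(\sigma)}\qquad\text{for all } f\in L^2(\sigma).
\end{equation}
Then $\mu\{|T\omega|>\lambda\}\lesssim A\,\|\omega\|/\lambda$ for all $\omega\in M(Y)$ and $\lambda>0$.
\end{theorem}

\begin{proof}
After splitting $\omega$ into four positive measures and multiplying them by a constant, it suffices to show that
$$\mu\{|T\omega|>3A\}\lesssim\|\omega\|\qquad\text{for positive }\omega\in M(Y).$$

Let $G$ be as in \eqref{defG}; it is relatively closed in $X$. The set $X\setminus G$ is covered by balls $B$ with $r(B)^n<\omega(B)\leq\|\omega\|$. By the $5r$-covering theorem \cite[Theorem 2.1]{M}, there are countably many disjoint balls $P_i$ among these such that the balls $5P_i$ cover $X\setminus G$. Hence
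$$\mu(X\setminus G)\lesssim\sum_i r(P_i)^n\leq\sum_i\omega(P_i)\leq\|\omega\|.$$
So we may assume that $G\neq\emptyset$. By \eqref{dec} and Fubini's theorem,
$$T\omega=T(g\sigma)+\int_{Y_0}T(\delta_y-\vphi_y\sigma)\,d\omega(y)+T(\omega\lfloor_{Y\setminus Y_0})=:I+II+III.$$
We show that each term has modulus at most $A$ on $G$, outside a set of $\mu$-measure $\lesssim\|\omega\|$. We will use that, by the definition of $r_y$,
\begin{equation}\label{gap}
|x-y|\geq r_y\qquad\text{whenever } x\in G,\ y\in Y\text{ and }K(x,y)\neq0.
\end{equation}

For $I$, Chebyshev's inequality, \eqref{A} and Lemma \ref{good} give
$$\mu\{|I|>A\}\leq\int g^2\,d\sigma\lesssim\|\omega\|.$$

For $II$, fix $y\in Y_0$. If $x\notin2B_y$ and $z\in B_y$, then $|y-z|\leq|x-y|/2$, and both $|x-y|$ and $|x-z|$ exceed $\ve$. Thus, for $x\notin 2B_y$,
$$|T(\delta_y-\vphi_y\sigma)(x)|
=\Bigl|\int\bigl(k(x,y)-k(x,z)\bigr)\vphi_y(z)\,d\sigma(z)\Bigr|
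\lesssim\frac{r_y^\eta}{|x-y|^{n+\eta}}.$$
By \eqref{tail}, the $\mu$-integral of this function over $\R^d\setminus2B_y$ is $\lesssim1$. On $G\cap 2B_y$ we use \eqref{gap} for $T\delta_y$, and the Cauchy-Schwarz inequality and \eqref{A} for $T(\vphi_y\sigma)$:
$$\int_{G\cap2B_y}|T(\delta_y-\vphi_y\sigma)|\,d\mu
\lesssim\frac{\mu(2B_y)}{r_y^n}+A\,\frac{\mu(2B_y)^{1/2}}{\sigma(B_y)^{1/2}}\lesssim A.$$
The last inequality follows from the growth of $\mu$ and \eqref{lower}. Integrating in $y$, we obtain $\int_G|II|\,d\mu\lesssim A\|\omega\|$, and so $\mu(G\cap\{|II|>A\})\lesssim\|\omega\|$.

The term $III$ is present only when $D<\infty$. Fix $z_0\in\Gamma$. If $x\in G$, $y\in Y\setminus Y_0$ and $K(x,y)\neq0$, then $|x-y|>D$ by \eqref{gap}, and hence by \eqref{sep}
$$|x-z_0|\leq\dist(x,\Gamma)+D\leq2|x-y|.$$
It follows that $|III(x)|\lesssim\|\omega\|\,|x-z_0|^{-n}$ on $G$. Since $A\geq1$, the set $G\cap\{|III|>A\}$ lies in the ball $B(z_0,C\|\omega\|^{1/n})$, which has $\mu$-measure $\lesssim\|\omega\|$.
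\end{proof}

\section{Strong $(p,p)$ boundedness}\label{sec:strong}

We use the Marcinkiewicz theorem in the form due to Stein and Weiss \cite{SW}; see also \cite[Theorem 1.4.19]{G}. Let $1<p_0<p<p_1<\infty$, let $\mu,\nu$ be finite measures, and let $S$ be a linear operator taking simple functions in $L^1(\nu)$ to $\mu$-measurable functions. Suppose that
$$\mu\{|S\chi_E|>\lambda\}\leq C_0\,\lambda^{-p_j}\nu(E)\qquad\text{for all sets } E,\text{ all }\lambda>0\text{ and } j=0,1.$$
Then $\|Sf\|_{L^p(\mu)}\leq C(C_0,p_0,p_1,p)\|f\|_{L^p(\nu)}$ for every simple function $f$.

\begin{lemma}\label{interp}
Let $\mu,\nu$ have $n$-growth and let $a,b>0$. Suppose that
$$\mu\{|T(f\nu)|>\lambda\}\leq\frac{a\,\|f\nu\|}\lambda
\qquad\text{and}\qquad
\nu\{|T^t(h\mu)|>\lambda\}\leq\frac{b\,\|h\mu\|}\lambda$$
for all $f\in L^1(\nu)$, $h\in L^1(\mu)$ and $\lambda>0$. Then, for $1<p<\infty$ and $p'=p/(p-1)$,
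$$\|T(f\nu)\|_{L^p(\mu)}\leq C_p\,a^{1/p}\,b^{1/p'}\|f\|_{L^p(\nu)}\qquad\text{for all } f\in L^p(\nu),$$
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
By \eqref{tail} we have $K(x,\cdot)\in L^{p'}(\nu)$, so $T(f\nu)(x)$ is well defined and depends continuously on $f\in L^p(\nu)$. By Fatou's lemma we may thus assume that $f$ is simple with bounded support, and restrict $\mu$ and $\nu$ to a large ball. From here on we use only that the measures are finite and that $K$ is bounded. Replacing $\mu$ by $\mu/a$ and $\nu$ by $\nu/b$, we may also assume that $a=b=1$.

Put $\Lambda(E,F)=\int_F\int_EK(x,y)\,d\nu(y)\,d\mu(x)$, and let $N$ be the least constant such that
$$|\Lambda(E,F)|\leq N\,\nu(E)^{1/p}\mu(F)^{1/p'}\qquad\text{for all sets } E,F.$$
It is finite, because $|\Lambda(E,F)|\leq\|K\|_\infty\,\nu(E)\mu(F)$. Suppose that $0<\nu(E)\leq\mu(F)$. By the weak type estimate for $T$, the set
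$$F'=\bigl\{x\in F:\ |T(\chi_E\nu)(x)|>2\nu(E)/\mu(F)\bigr\}$$
satisfies $\mu(F')\leq\mu(F)/2$. Therefore
$$|\Lambda(E,F)|\leq2\nu(E)+|\Lambda(E,F')|\leq\bigl(2+2^{-1/p'}N\bigr)\,\nu(E)^{1/p}\mu(F)^{1/p'}.$$
If $0<\mu(F)\leq\nu(E)$, the estimate for $T^t$ gives in the same way the factor $2+2^{-1/p}N$. Hence $N\leq2+\max(2^{-1/p},2^{-1/p'})\,N$, and $N$ is bounded in terms of $p$ alone.

Now the set $\{|T(\chi_E\nu)|>\lambda\}$ is covered by the four sets
$$\{\pm\operatorname{Re}T(\chi_E\nu)>\lambda/2\},\qquad\{\pm\operatorname{Im}T(\chi_E\nu)>\lambda/2\}.$$
If $F$ is one of them, then $\frac\lambda2\,\mu(F)\leq|\Lambda(E,F)|\leq N\nu(E)^{1/p}\mu(F)^{1/p'}$. Consequently
$$\mu\{|T(\chi_E\nu)|>\lambda\}\leq4\,(2N)^p\,\lambda^{-p}\,\nu(E).$$
As such an estimate holds for every $1<p<\infty$, interpolation finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:end}

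We claim that \eqref{A} holds with $A\lesssim1$ for every measure $\mu$ with $n$-growth. By monotone convergence we may assume that $\mu$ is finite. Let $A\geq1$ be the least constant for which \eqref{A} holds. It is finite, since the Cauchy-Schwarz inequality and \eqref{tail} give $|T(f\sigma)|\lesssim\ve^{-n/2}\|f\|_{L^2(\sigma)}$ everywhere.

Theorem \ref{weak} with $(X,Y)=(\R^d,\Gamma)$ shows that
$$\mu\{|T\omega|>\lambda\}\lesssim\frac{A\,\|\omega\|}\lambda\qquad\text{for }\omega\in M(\Gamma).$$
Next apply the same theorem to $T^t$, with $(X,Y)=(\Gamma,\R^d)$ and with $\sigma$ in the role of $\mu$. In this case its hypothesis is the assumed boundedness on $L^2(\sigma)$, and we get
$$\sigma\{|T^t\omega|>\lambda\}\lesssim\frac{\|\omega\|}\lambda\qquad\text{for }\omega\in M(\R^d).$$
Lemma \ref{interp} with $\nu=\sigma$ and $p=2$ now yields $A\lesssim A^{1/2}$. Since $A$ is finite, $A\lesssim1$, as claimed.

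Finally, let $X,Y,\mu,\nu$ be as in Theorem \ref{general}. By the claim and Theorem \ref{weak}, $T$ maps $M(Y)$ to $L^{1,\infty}(\mu)$ with a bound independent of $\ve$. This is (ii). For the same reason $T^t$ maps $M(X)$ to $L^{1,\infty}(\nu)$, and then Lemma \ref{interp} gives (i). This proves Theorem \ref{general}, and with it Theorem \ref{main}. \qed

\end{document}
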